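\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave kernel estimates on $ax+b$ groups]
{A short proof of the wave kernel estimates on\\ $ax+b$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Thiele proved pointwise bounds, uniform in $t\in\R$ and
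$\la>0$, for the convolution kernel of
$$\psi(\sqrt L/\la)\cos(t\sqrt L),$$
where $L$ is the distinguished Laplacian on $\R\ltimes\R^n$ and $\psi$ is a
bump function. We give a short, self-contained proof. The Poisson kernel of
a Euclidean half-space yields an integral formula for the kernel with a
smooth, elementary integrand. At low frequencies we estimate this integral by
taking absolute values, and at high frequencies we do the same after one
change of contour. All dimensions and all distances are treated at once, and
the improved bounds of M\"uller and Thiele near the identity come out of the
same argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$. The $ax+b$ group $G=\R\ltimes\R^n$ consists of the pairs
$(x,y)\in\R\times\R^n$, with the product
$$(x,y)(x',y')=(x+x',y+e^xy').$$
Its distinguished Laplacian is built from the left-invariant vector fields
$X=\partial_x$ and $Y_j=e^x\partial_{y_j}$:
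\begin{equation}\label{lap}
L=-X^2-\sum_{j=1}^nY_j^2=-\partial_x^2-e^{2x}\Delta_y .
\end{equation}
Lebesgue spaces on $G$ refer to the right Haar measure $dg=dx\,dy$. We call
$k$ the convolution kernel of an operator $T$ if, for $f\in C_0^\infty(G)$,
\begin{equation}\label{conv}
Tf(g')=f*k(g')=\int f(g^{-1})k(gg')\,dg=\int f(g'g^{-1})k(g)\,dg .
\end{equation}
The first integral shows that $L(f*k)=f*Lk$ for smooth $k$, and the second
that $\|f*k\|_2\le\|f\|_2\|k\|_1$. The distance $R=R(x,y)\ge0$ from $(x,y)$
to the identity is given by
\begin{equation}\label{defR}
\ch R=\ch x+\tfrac12\|y\|^2e^{-x},
\end{equation}
where $\sh$ and $\ch$ are the hyperbolic sine and cosine.

The operator $L\ge0$ is essentially self-adjoint on
$C_0^\infty(G)\subset L^2(G)$, by \cite{NS}. Thus the domain of its closure
consists of all $u\in L^2(G)$ with $Lu\in L^2(G)$ in the sense of
distributions, and functions of $L$ are defined by the spectral theorem. This
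is the only result about $L$ that we quote.

The main theorem of M\"uller and Thiele \cite[Theorem 6.1]{MT} gives pointwise
estimates for the convolution kernels of the operators
\begin{equation}\label{wave}
\psi(\sqrt L/\la)\cos(t\sqrt L),\qquad t\in\R,\ \la>0,
\end{equation}
where $\psi$ is an even bump function supported in $[-2,2]$, which vanishes on
$[-1,1]$ if $\la\ge1$. From it they derive $L^1$ bounds, a multiplier estimate
of Hebisch and Steger \cite{HS}, and Sobolev estimates for the wave equation;
see \cite{AKRZ} for lower bounds and \cite{WY} for the endpoint Sobolev
estimates. Our aim is a simpler proof of the pointwise estimates.
Theorem \ref{main} below contains both \cite[Theorem 6.1]{MT} and its
refinement for small $R$, \cite[Theorem 7.1]{MT}.

The proof in \cite{MT} constructs the resolvent of $L$ from a hypergeometric
equation and arrives at oscillatory integrals over $[R,\infty)$ involving
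powers of $\ch v-\ch R$. A chain of lemmas then gives symbol estimates for
these integrals, separately for $R\ge1$ and $R\le1$, and in the latter case
for even and odd $n$. A further argument removes the singularity at $R=0$.
M\"uller and Vallarino \cite{MV}, working on Damek--Ricci spaces, replace the
resolvent by the inverse Abel transform, but keep the case distinctions and
use the symbol lemmas of \cite{MT}. One can also approach such kernels through
asymptotic expansions of spherical functions, as in \cite{WY}, or through the
microlocal description of the spectral measure in \cite{CH}.

We need no special functions, symbol classes or spherical analysis. Instead,
we write the kernel of \eqref{wave} as an integral over $v\in\R$ against
\begin{equation}\label{defq}
q_R(v)=\frac{\sh v}{(\ch R+\ch v)^{\frac n2+1}} .
\end{equation}
This function is smooth on the real line, and its nearest singularities in
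the upper half plane are $\pm R+i\pi$. For $\la<1$ we estimate the integral as
it stands. For $\la\ge1$ we first move it to a W-shaped path whose two lower
corners lie at distance $1/\la$ below these singularities.

The integral formula has several precedents. For the heat kernel it is
Gruet's formula \cite{Gr}; see \cite[Section 3]{MY}, and \cite{De,OM} for other
derivations. Our derivation uses the classical conformal equivalence between a
strip over hyperbolic space and a Euclidean wedge, which is applied to Green
functions in \cite{Ha}. It is akin to the solution of the Dirichlet problem in
a wedge \cite[Chapter 6]{Le}, and to Taylor's derivation of the hyperbolic
wave kernel from the Poisson kernel of the ball \cite[Chapter 8]{Ta}. We
therefore claim no novelty for the formula. Our contribution is the
observation that, with the right contour, it reduces the theorem of \cite{MT}
to elementary inequalities.

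Section \ref{explicit} computes the kernel of
$\sin(v\sqrt L)/\sh(\pi\sqrt L)$, and Section \ref{mult} passes to other
multipliers by Fourier inversion. In Section \ref{sizes} we bound $q_R$ on the
two paths of integration. Theorem \ref{main} is stated and proved in
Section \ref{specloc}.

\section{An explicit kernel for $\sin(v\sqrt L)/\sh(\pi\sqrt L)$}
\label{explicit}

For $R\ge0$, the zeros of $\ch R+\ch v$ are the points of
$\pm R+i\pi+2\pi i\Z$. Hence $q_R$ extends holomorphically from $\R$ to the
simply connected domain
$$\Omega_R=\C\setminus\{\pm R+i\tau:\ \tau\in\R,\ |\tau|\ge\pi\}.$$
This domain contains the strip $S=\{|\Im v|<\pi\}$. On $S$ we have
$\ch v\notin(-\infty,-1]$, and the power in \eqref{defq} is the principal one.
For $v\in S$ put
$$p_v(x,y)=c_n\,e^{-\frac{nx}2}\,q_{R(x,y)}(v),\qquad
c_n=\Gamma(\tfrac n2+1)(2\pi)^{-\frac n2-1}.$$

\begin{lemma}\label{kernel}
For real $v$ we have $\|p_v\|_1=|v|/\pi$, and $p_v$ is the convolution kernel
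of
$$\frac{\sin(v\sqrt L)}{\sh(\pi\sqrt L)} .$$
Here $\sin(vs)/\sh(\pi s)$ is given the value $v/\pi$ at $s=0$.
\end{lemma}

\begin{proof}
Put $r=e^x$, so that $dg=r^{-1}dr\,dy$. By \eqref{defR},
\begin{equation}\label{pr}
p_v=\frac{\Gamma(\frac n2+1)}{\pi^{\frac n2+1}}\,
\frac{r\sh v}{\big[\|y\|^2+(r+e^v)(r+e^{-v})\big]^{\frac n2+1}} .
\end{equation}
Since $\int_{\R^n}(\|y\|^2+a)^{-\frac n2-1}dy
=\pi^{\frac n2}\Gamma(\frac n2+1)^{-1}a^{-1}$ for $a>0$, we get for real $v$
\begin{equation}\label{mass}
\int_Gp_v\,dg=\frac1\pi\int_0^\infty\frac{\sh v\,dr}{(r+e^v)(r+e^{-v})}
=\frac v\pi .
\end{equation}
As $p_v$ has constant sign, $\|p_v\|_1=|v|/\pi$. For $v$ in a compact subset
of $S$ we have $|\ch R+\ch v|\ge c\ch R$ with $c>0$ independent of $R$, and so
$|p_v|\le Cp_1$. Thus $v\mapsto p_v$ is holomorphic from $S$ to $L^1(G)$, and
$\int p_v\,dg=v/\pi$ on all of $S$.

Now let $v=i\theta$ with $0<\theta<\pi$, and put $w=re^{i\theta}$. By
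\eqref{pr}, $p_{i\theta}$ is a constant multiple of
$$\frac{\Im w}{(\|y\|^2+|w+1|^2)^{\frac{n+2}2}},$$
the Poisson kernel of the half-space $\{\Im w>0\}$ in $\C\times\R^n=\R^{n+2}$.
This function is harmonic. In the cylindrical coordinates $(r,\theta,y)$, the
Euclidean Laplacian $\Delta$ of $\R^{n+2}$ satisfies
$$r^2\Delta=(r\partial_r)^2+\partial_\theta^2+r^2\Delta_y
=\partial_\theta^2-L .$$
Therefore
\begin{equation}\label{waveeq}
\partial_v^2p_v+Lp_v=0
\end{equation}
for $v=i\theta$, and by analytic continuation for all $v\in S$.

Moreover, $-ip_{i\theta}$ is an approximate identity as $\theta\uparrow\pi$.
Indeed, it is positive, its integral is $\theta/\pi$, and on the set
$\{R\ge\ve\}$ it is at most $C_\ve\sin\theta\cdot p_1$.

Fix $f\in C_0^\infty(G)$ and put $u(v)=f*p_v$. By what we have shown, $u$ is
holomorphic from $S$ to $L^2(G)$, and
$$u''=-Lu,\qquad u(0)=0,\qquad \lim_{\theta\uparrow\pi}u(i\theta)=if .$$
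In particular $u(v)$ lies in the domain of $L$. Let $E$ be the spectral
projection of $L$ for an interval $[0,K]$. Since $L$ is bounded on the range
of $E$, the differential equation gives
$$Eu(v)=\frac{\sin(v\sqrt L)}{\sqrt L}\,Eu'(0),\qquad v\in S .$$
Letting $v=i\theta\to i\pi$, we find
$Ef=\frac{\sh(\pi\sqrt L)}{\sqrt L}Eu'(0)$. Hence, for real $v$,
$$Eu(v)=\frac{\sin(v\sqrt L)}{\sh(\pi\sqrt L)}\,Ef ,$$
and the lemma follows as $K\to\infty$.
\end{proof}

\section{Spectral multipliers}\label{mult}

\begin{proposition}\label{sub}
Let $m\in C_0^\infty(\R)$, and put
$$\Psi(v)=\int_\R m(s)\sh(\pi s)\,e^{isv}\,ds .$$
Then $m(\sqrt L)+m(-\sqrt L)$ has the convolution kernel
\begin{equation}\label{subf}
\frac1{\pi i}\int_\R\Psi(v)\,p_v(x,y)\,dv
=\frac{c_n}{\pi i}\,e^{-\frac{nx}2}\int_\R\Psi(v)\,q_R(v)\,dv .
\end{equation}
\end{proposition}

\begin{proof}
By Fourier inversion,
$m(s)\sh(\pi s)=\frac1{2\pi}\int\Psi(v)e^{-isv}dv$. Subtracting the same
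identity at $-s$ and dividing by $\sh(\pi s)$, we obtain
$$m(s)+m(-s)=\frac1{\pi i}\int_\R\Psi(v)\,\frac{\sin(vs)}{\sh(\pi s)}\,dv .$$
Now substitute $\sqrt L$ for $s$ and apply Lemma \ref{kernel}. Fubini's
theorem applies because $\Psi$ is a Schwartz function, while
$|\sin(vs)/\sh(\pi s)|$ and $\|p_v\|_1$ are at most $|v|/\pi$.
\end{proof}

\section{Estimates of $q_R(v)$}\label{sizes}

For $R\ge0$ and $u\in\R$, let
$$\delta(u)=\big||u|-R\big|$$
be the distance from $u$ to $\{R,-R\}$. For $\la\ge1$ we use the path
\begin{equation}\label{path}
\gamma(u)=u+i\big(\pi+\delta(u)-\la^{-1}\big),\qquad u\in\R .
\end{equation}
It runs in the upper half plane with slopes $\pm1$, and it meets the lines
$\Re v=\pm R$ at height $\pi-\la^{-1}$. So the closed region between $\R$ and
$\gamma$ is contained in $\Omega_R$. We also set
\begin{equation}\label{defM}
M_\la(R)=
\begin{cases}
\la^{\frac n2+1}\min(1,R+\la^{-1})^{-\frac n2},&\text{if }\la\ge1,\\
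\la^2,&\text{if }\la<1 .
\end{cases}
\end{equation}

\begin{lemma}\label{qlemma}
For $R\ge0$ and $u\in\R$ we have, with constants depending only on $n$,
\begin{enumerate}
\item[(a)] $|q_R(u)|\lesssim e^{-\frac{nR}2}e^{-\delta(u)/2}$;
\item[(b)] $|q_R(\gamma(u))|\lesssim e^{-\frac{nR}2}M_\la(R)$, if $\la\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{defq}, $|q_R(u)|\lesssim e^{|u|-(\frac n2+1)\max(R,|u|)}$. This
equals $e^{-nR/2}e^{-\delta(u)}$ if $|u|\le R$, and
$e^{-nR/2}e^{-n\delta(u)/2}$ if $|u|\ge R$.

(b) Let $v=\gamma(u)$, $A=1+e^{v-R}$ and $B=1+e^{-v-R}$. Then
$AB=2e^{-R}(\ch R+\ch v)$ and $A-B=2e^{-R}\sh v$, so that
\begin{equation}\label{AB}
|q_R(v)|=2^{\frac n2}e^{-\frac{nR}2}\,|AB|^{-\frac n2}\,
\Big|\frac1B-\frac1A\Big| .
\end{equation}
The function $1+e^z$ is $2\pi i$-periodic, has simple zeros, and is bounded
away from zero for $|\Re z|\ge1$. Hence
$$|A|\gtrsim\min(1,d_+),\quad |B|\gtrsim\min(1,d_-),\quad
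d_\pm=\dist(v,\pm R+i\pi+2\pi i\Z).$$
Both $d_+$ and $d_-$ are at least $\frac1{2\la}$. If
$\delta(u)\ge\frac1{2\la}$, this is seen from the real part of $v$. Otherwise
it is seen from the imaginary part, since then
$\frac1{2\la}<\pi-\Im v\le1$. In addition, one of $d_\pm$ is at least
$|u|+R\ge R$. Consequently
$$|A|,|B|\gtrsim\la^{-1},\qquad |AB|\gtrsim\la^{-1}\min(1,R+\la^{-1}),$$
and (b) follows from \eqref{AB}.
\end{proof}

\section{Spectrally localized estimates for the wave propagator}
\label{specloc}

\begin{theorem}\label{main}
Let $\la>0$, and let $\psi\in C_0^\infty(\R)$ be even and supported in
$[-2,2]$. If $\la\ge1$, suppose also that $\psi=0$ on $[-1,1]$. Then there is
a function $G_\la$ on $[0,\infty)\times\R$ such that, for every $t\in\R$, the
operator $\psi(\sqrt L/\la)\cos(t\sqrt L)$ has the convolution kernel
\begin{equation}\label{form}
k^t_\la(x,y)=e^{-\frac{nx}2}e^{-\frac{nR}2}
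\big[G_\la(R,R-t)+G_\la(R,R+t)\big],
\end{equation}
and such that, for every $N\in\N$, $R\ge0$ and $\rho\in\R$,
\begin{equation}\label{est}
|G_\la(R,\rho)|\le C_{n,N}\,\|\psi\|_{C^N}\,M_\la(R)\,(1+|\la\rho|)^{-N},
\end{equation}
with $M_\la$ as in \eqref{defM}.
\end{theorem}

For the rest of the paper, $\lesssim$ allows a factor
$C_{n,N}\|\psi\|_{C^N}$.

\begin{proof}
Let $\psi_0=\psi/2$ if $\la<1$, and $\psi_0=\psi\,1_{[1,2]}$ if $\la\ge1$. In
both cases $\psi_0$ is smooth and $\psi(s)=\psi_0(s)+\psi_0(-s)$. Define the
entire function
\begin{equation}\label{defPhi}
\Phi(v)=\int_\R\psi_0(s/\la)\sh(\pi s)\,e^{isv}\,ds .
\end{equation}
Proposition \ref{sub}, with $m(s)=\psi_0(s/\la)\cos(ts)$, gives
\begin{equation}\label{kint}
k_\la^t(x,y)=\frac{c_n}{2\pi i}\,e^{-\frac{nx}2}
\int_{\mathcal C}\big[\Phi(v-t)+\Phi(v+t)\big]\,q_R(v)\,dv
\end{equation}
with $\mathcal C=\R$. If $\la<1$, we keep this path. If $\la\ge1$, we take
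instead $\mathcal C=\gamma$, as in \eqref{path}. This is permitted by Cauchy's
theorem: $\Phi$ is then bounded in the upper half plane, and $q_R$ is
holomorphic between the two paths. The vertical segments joining the paths at
$\Re v=\pm U$ have length $O(U)$, and $q_R=O(e^{-nU/2})$ on them as
$U\to\infty$.

Write $u=\Re v$ and $\sigma=\sgn u$, and define
$$G_\la(R,\rho)=\frac{c_n}{2\pi i}\,e^{\frac{nR}2}
\int_{\mathcal C}\Phi\big(v+\sigma(\rho-R)\big)\,q_R(v)\,dv .$$
For $\rho=R\mp t$ the argument of $\Phi$ is $v\mp\sigma t$, so \eqref{kint}
is the same as \eqref{form}.

The argument of $\Phi$ has real part $\xi=\sigma(|u|-R+\rho)$. For $u\ne0$ we
have $|\rho|\le|\xi|+\delta(u)$, and therefore
$$(1+\la|\xi|)^{-N}\le(1+\la|\rho|)^{-N}\,(1+\la\delta(u))^N .$$
We combine this with Lemma \ref{qlemma} and Lemma \ref{Philemma} below. For
$\la<1$, parts (a) of these lemmas give
$$|G_\la(R,\rho)|\lesssim\la^2(1+\la|\rho|)^{-N}
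\int_\R(1+\delta(u))^Ne^{-\delta(u)/2}\,du .$$
For $\la\ge1$, parts (b) and $|\gamma'(u)|=\sqrt2$ give
$$|G_\la(R,\rho)|\lesssim M_\la(R)(1+\la|\rho|)^{-N}
\int_\R(1+\la\delta(u))^Ne^{-\la\delta(u)}\,\la\,du .$$
Both integrals are bounded independently of $R$ and $\la$, since
$\int_\R h(\delta(u))\,du\le4\int_0^\infty h$ for $h\ge0$. This proves
\eqref{est}.
\end{proof}

\begin{lemma}\label{Philemma}
For $\xi\in\R$ and $N\in\N$, the function \eqref{defPhi} satisfies
\begin{enumerate}
\item[(a)] $|\Phi(\xi)|\lesssim\la^2(1+\la|\xi|)^{-N}$, if $\la<1$;
\item[(b)] $|\Phi(\xi+i(\pi+\delta-\la^{-1}))|
\lesssim\la\,e^{-\la\delta}(1+\la|\xi|)^{-N}$, if $\la\ge1$ and $\delta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After replacing $s$ by $\la s$, the two quantities to be estimated are
$$\frac{\la^2}2\int_{-2}^2\Big[\psi(s)\,\frac{\sh(\pi\la s)}\la\Big]
e^{i\la s\xi}\,ds,\qquad
\frac\la2\int_1^2\Big[\psi(s)\,(1-e^{-2\pi\la s})\,e^s\Big]
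e^{i\la s(\xi+i\delta)}\,ds .$$
In each case the bracket has $C^N$ norm $\lesssim1$ on the interval of
integration, uniformly in the relevant range of $\la$, and it vanishes to
infinite order at the endpoints. The last exponential has modulus $1$ in the
first integral and at most $e^{-\la\delta}$ in the second. We estimate
directly if $\la|\xi|\le1$. Otherwise we integrate by parts $N$ times, using
$|\xi+i\delta|\ge|\xi|$ in the second integral.
\end{proof}

The estimates of \cite[Theorems 6.1 and 7.1]{MT} can now be read off.

\begin{corollary}\label{MTform}
For every $N\in\N$, the quantity $|G_\la(R,\rho)|\,(1+|\la\rho|)^N$ is
$\lesssim$ each of the following expressions:
$$
\begin{array}{l|l|l}
 &\quad\la\ge1&\quad\la<1\\[2pt] \hline
R\ge1&\ \la^{\frac n2+1}&\ \la^2\rule{0pt}{15pt}\\[3pt]
R\le1,\ n=1&\ R^{-\frac12}\la^{\frac32}&\ R^{-\frac12}\la^2\\[3pt]
R\le1,\ n\ge2&\ R^{1-n}\la^2+R^{-\frac n2}\la^{\frac n2+1}&\ R^{1-n}\la^2\\[3pt]
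R\le1,\ n\ge1&\ \la^{n+1}&\ \la^2
\end{array}
$$
The first three rows are \cite[Theorem 6.1]{MT}, and the last row is
\cite[Theorem 7.1]{MT}.
\end{corollary}

\begin{proof}
Let $\la\ge1$. If $R\ge1$, then $M_\la(R)=\la^{\frac n2+1}$. If $R\le1$, then
$\min(1,R+\la^{-1})\ge\max(R,\la^{-1})$, so $M_\la(R)$ is at most
$R^{-\frac n2}\la^{\frac n2+1}$ and at most $\la^{n+1}$. If $\la<1$, then
$M_\la(R)=\la^2$, which is at most every entry of the last column.
\end{proof}

\begin{remark}
The same proof applies to two related operators. For $\la\ge1$, the kernel of
$e^{it\sqrt L}\psi(\sqrt L/\la)$ is given by \eqref{kint} with the bracket
replaced by $2\Phi(v+t)$. Since
$\big|R-|t|\big|\le|u\pm t|+\delta(u)$, this kernel is
$$\lesssim e^{-\frac{nx}2}e^{-\frac{nR}2}M_\la(R)
\big(1+\la\big|R-|t|\big|\big)^{-N}.$$
For every $\la>0$, the kernel of $\psi(\sqrt L/\la)\sin(t\sqrt L)/\sqrt L$
obeys this bound with an extra factor $\la^{-1}$. Here the bracket becomes
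$-i[\Phi(v+t)-\Phi(v-t)]$, with $\sh(\pi s)/s$ in place of $\sh(\pi s)$ in
\eqref{defPhi}, and this multiplies both bounds of Lemma \ref{Philemma} by
$\la^{-1}$.
\end{remark}

\end{document}
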